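# Identifiability of selection and population history in the time-dependent Poisson random field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multilocus Poisson random field model for two related species, in which the selection coefficient of a replacement mutation is a random locus mean plus a random deviation. Neither distribution is given a parametric form. The population sizes are unknown functions of time that are bounded away from zero and infinity, analytic on some short interval before the present, and otherwise only measurable. We show that the distribution across loci of the folded frequency spectrum of eight sequences from each species determines both histories, the divergence time and the within-locus distribution, provided that the support of the locus means has an accumulation point. Outside a countable set of values of the relative size of the two species, it determines the whole model, and hence the proportion of fixed differences that were advantageous. In contrast, neutral spectra are known not to determine the history at any sample size. The proof rests on a local uniqueness argument of Borg–Marchenko type, with the selection coefficient as the spectral parameter.

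## 1. Introduction

A long-standing question in population genetics is how many of the differences between two species were fixed because they were advantageous, and how many were fixed by chance in spite of being harmful.

The usual evidence is a comparison of variation within and between species [15], analyzed with the Poisson random field (PRF) model of Sawyer and Hartl [18]. Amei and Sawyer [1] derived a time-dependent form of this model. In multilocus applications, each locus has its own selection coefficient [5], or its own mean about which the coefficients of individual mutations vary [2, 19, 20]. With normal distributions and a constant population size, the latter model gave the estimate that about 95% of fixed replacements between two *Drosophila* species were positively selected [20].

Such conclusions depend on assumptions about the past. Changes in population size can imitate positive selection [8]. The standard remedy is to fit a history with a few parameters along with the selection parameters [4, 13, 23], and separating the two effects remains a major problem [10].

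The existing theory of identifiability is for neutral sites. Myers, Fefferman and Patterson [16] showed that different histories can have the same expected frequency spectrum for every sample size. Bhaskar and Song [3] restored identifiability within piecewise parametric classes, with a sample size that grows with the number of pieces. For a sample of size $n$, every history has the same expected spectrum as a step function with at most $2n-1$ pieces [17]. We know of no earlier theorem that identifies a nonparametric history together with the distribution of selection coefficients.

In this paper we prove that the multilocus model does identify both, from samples of a fixed small size. The extra information comes from the variation of selection among loci. Neutral spectra give a Laplace transform of the history only at the points $j(j+1)$, which are too sparse to determine it. A deleterious mutation of cost $z$ survives for a time of order $1/z$, so that $z$ acts as a Laplace variable with a continuous range.

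There are three obstacles to making this precise. The spectrum depends nonlinearly on the history. The mutation rate and the selection coefficient of a locus are not observed. Finally, to leading order, a change in the remote past has exactly the same effect on the spectrum as a change in these two unobserved quantities.

We use the following terms. A mutation is *silent* if it leaves the encoded amino acid unchanged, and is a *replacement* otherwise. The *joint spectrum* of samples of sizes $n_1,n_2$ lists the numbers of variable sites at which the mutant nucleotide occurs $(i,j)$ times in the two samples. The *folded* spectrum pools $(i,j)$ with $(n_1-i,n_2-j)$, so it does not require knowledge of which nucleotide is ancestral. Sites of type $(n_1,0)$ or $(0,n_2)$ are *fixed differences*. The folded spectrum of one sample is defined in the same way.

## 2. Main results and discussion

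We describe the model in Section 2.1 and state the results for one and two species in Sections 2.2 and 2.3. The proofs are in Sections 3–6. The central step is Theorem 5.1.

### 2.1. Sampling formulas

Time $t\ge0$ is measured backward from the present. Let $a(t)$ be the reciprocal of the relative population size. A *history* is a measurable function $a$ with $1/A\le a(t)\le A$ for some $A\geq 1$ that is real analytic on some interval $[0,t_*]$ with $t_*>0$. Neither $A$ nor $t_*$ is known. Histories that agree almost everywhere are regarded as equal.

It is convenient to use the *cost* $z=-\gamma$ in place of the selection coefficient $\gamma$. Put $w(x)=x(1-x)$. At time $t$, the frequency of a mutant nucleotide evolves as a diffusion with generator

$$L_t=w(x)\Big(a(t)\frac{d^2}{dx^2}-z\frac d{dx}\Big).\tag{2.1}$$

For $r\le t$, let $U_{r,t}\varphi(x)$ be the expected value of $\varphi$ at the frequency at time $r$, given frequency $x$ at the earlier time $t$. Thus $u(t)=U_{r,t}\varphi$ solves $\partial_tu=L_tu$ with $u(r)=\varphi$.

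Mutations arise at a rate proportional to the population size and start at a frequency inversely proportional to it. Suppose that a site with population frequency $x$ falls in a given sample class with probability $\varphi(x)$, where $\varphi(0)=\varphi(1)=0$. At mutation rate $\theta$, the number of sites in the class is then Poisson with mean $\theta M_\varphi(z)$, where

$$M_\varphi(z)=\int_0^\infty (U_{0,t}\varphi)'(0)\,dt.\tag{2.2}$$

Two species that separated at time $T>0$ have histories $a_1,a_2$ that agree on $(T,\infty)$, and corresponding operators $U^1,U^2$. For a polynomial $\psi(x_1,x_2)$ that vanishes at $(0,0)$ and $(1,1)$, put $\psi_T(x)=(U^1_{0,T}\otimes U^2_{0,T})\psi(x,x)$ and

$$M_\psi(z)=\int_0^T\big(U^1_{0,t}\psi(\cdot,0)+U^2_{0,t}\psi(0,\cdot)\big)'(0)\,dt+\int_T^\infty(U^1_{T,t}\psi_T)'(0)\,dt.\tag{2.3}$$

The two integrals correspond to the new and the legacy polymorphisms of [1]. See [7, 11] for variable population sizes. We take (2.2) and (2.3) as the definition of the model.

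Each locus has silent and replacement mutation rates $\theta_s,\theta_r$ and a mean cost $m$. The triples $(\theta_s,\theta_r,m)$ of different loci are independent, with an arbitrary common law $\Pi$ on $(0,\infty)^2\times\mathbb R$. Silent mutations are neutral. Each replacement mutation has cost $m+Z$, where the deviations $Z$ are independent with a common law $\mu$ such that

$$EZ=0\qquad\text{and}\qquad g(s)=Ee^{-sZ}<\infty\quad\text{for all real }s.\tag{2.4}$$

This includes $Z=0$, as in [1, 5], and normal $Z$, as in [2, 19, 20].

Given $(\theta_s,\theta_r,m)$, the entries of the folded silent and replacement spectra are independent Poisson variables with means

$$\theta_sM_\psi(0)\qquad\text{and}\qquad\theta_r\,EM_\psi(m+Z),\tag{2.5}$$

where $\psi$ is the binomial sampling probability of the class and the expectation is over $Z$. By the *law of the data* we mean the unconditional law of these counts at one locus. This is what is learned from a large number of loci.

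Replacing $a(t),z,\theta,T$ by $\kappa a(\kappa t),\kappa z,\kappa\theta,T/\kappa$ only changes the unit of time. We fix the unit by $a_1(0)=1$, or by $a(0)=1$ for one species. We say that the law of the data *determines* a parameter if every model with the same law has the same value of that parameter. The hypotheses on the support of $m$ below are not imposed on the competing model.

### 2.2. One species

**Theorem 2.1.** *Assume that the sample size is at least $8$ and that the support of $m$ contains a half-line $[m_0,\infty)$. Then the law of the folded replacement spectrum determines the history $a$ on $[0,\infty)$ and the within-locus law $\mu$.*

The hypothesis holds if $m$ has a normal, gamma or lognormal distribution. No neutral sites, outgroup or mutation rates are needed.

### 2.3. Two species

With a second species, it is enough that $m$ vary over an arbitrarily short interval.

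**Theorem 2.2.** *Assume that $n_1,n_2\ge8$ and that the support of $m$ has a finite accumulation point. Then the law of the data determines $a_1$, $a_2$, $T$ and $\mu$.*

It remains to recover $\Pi$. For $\lambda>0$, let $a_2^\lambda$ equal $\lambda a_2$ on $[0,T]$ and $a_2$ afterward. Thus $\lambda$ varies the size of the second species relative to the first.

**Theorem 2.3.** *Let $(a_1,a_2,T,\mu,\Pi)$ satisfy the assumptions of Theorem 2.2.*

(a) *For all but countably many $\lambda$, the law of the data under $(a_1,a_2^\lambda,T,\mu,\Pi)$ determines all five parameters.*

(b) *Within the class of models in which $m$ is normal and independent of $(\theta_s,\theta_r)$, there are no exceptional values of $\lambda$.*

Let $\psi=x_1^{n_1}(1-x_2)^{n_2}+(1-x_1)^{n_1}x_2^{n_2}$. The expected number per locus of fixed replacement differences with selection coefficient in a set $B$ is

$$E\big[\theta_rM_\psi(m+Z);\ -(m+Z)\in B\big].\tag{2.6}$$

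Since this is a function of the five parameters, we obtain the following answer to the question in Section 1.

**Corollary 2.1.** *In the cases covered by Theorem 2.3, the law of the data determines the measure (2.6). If this measure is finite, it determines the distribution of the selection coefficients of fixed replacement differences, and in particular the proportion that are advantageous.*

For estimation, let $\Omega_A$ be the set of parameter values such that

- $a_1,a_2$ and $T$ take values in $[1/A,A]$;
- on $[0,1/A]$, each $a_i$ is the restriction of a function that is holomorphic and bounded by $A$ in $|t|<2/A$;
- $Ee^{Z^2/A}\le2$ and $E(|\log\theta_s|+|\log\theta_r|+|m|)\le A$.

We use weak-$*$ convergence for histories and weak convergence for $\mu$ and $\Pi$.

**Corollary 2.2.** *Suppose that the true parameter lies in $\Omega_A$ and is determined by the law of the data, as in Theorem 2.3(a). Given $L$ loci, choose a point of $\Omega_A$ whose law is closest in total variation to the empirical law of the counts. This estimator converges almost surely to the true parameter as $L\to\infty$.*

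Some variation among loci is necessary.

**Theorem 2.4.** *Suppose that $m$ takes finitely many values, and let $n_1,n_2$ be arbitrary. Then every uniform neighborhood of $a_1$ contains two different histories that give the same law of the data, the other parameters being held fixed.*

For bounded $m$, exactly one of the hypotheses on $m$ in Theorems 2.2 and 2.4 holds.

### 2.4. Final comments

Pooling all loci into one spectrum retains only finitely many expectations, and these cannot determine a history. Theorems 2.1 and 2.2 show that the missing information lies in the way spectra vary from locus to locus. Silent sites are used only to find $T$ and $\theta_s$.

The structural assumptions of the model remain. Sites are independent, selection is genic and constant in time, and the within-locus law is the same at all loci. We do not know whether exceptional values of $\lambda$ occur, whether analyticity near $t=0$ can be dropped, or whether eight is the smallest sufficient sample size. We prove no rate of convergence. The lower bounds for neutral spectra in [22] suggest that rates will be slow.

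The plan of Section 5.2 follows Simon's local Borg–Marchenko theorem for Schrödinger operators [9, 21]. There, too, an exponentially small difference is written as a finite Laplace transform, which leads to a Volterra equation. Lemma 4.3 uses the path switching of Karlin and McGregor [12].

## 3. Diffusion estimates

If a sample has size at least $2k$, then $w^k$ is a linear combination of the sampling probabilities of its folded polymorphic classes. We therefore work with

$$F_k(z)=M_{w^k}(z)\qquad\text{and}\qquad G_k(m)=EF_k(m+Z),\qquad1\le k\le4.\tag{3.1}$$

For two species we also use the mean number of differences between one sequence from each. This is $D(z)=M_\psi(z)$ for $\psi=x_1+x_2-2x_1x_2$. The letters $C,c$ denote positive constants that may change from line to line.

### 3.1. Smoothness and analyticity

Let $\mathcal S$ be the space of smooth functions on $[0,1]$ that vanish at both endpoints.

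**Lemma 3.1.** *Let $a$ be measurable and complex, with $\operatorname{Re}a\ge1/(2A)$ and $|a|\le2A$, and let $|\operatorname{Im}z|\le1/(2A)$. For each $j$ there are $C,p$, depending only on $j$ and $A$, such that*

$$\|U_{r,t}\varphi\|_{C^j}\le C(1+|z|)^pe^{-(t-r)/(4A)}\|\varphi\|_{C^p},\qquad\varphi\in\mathcal S.\tag{3.2}$$

*The solution is holomorphic in $z$ and in any finite set of parameters on which $a$ depends affinely.*

*Proof.* In $L^2(dx/w)$, the operator $w\,d^2/dx^2$ has an orthonormal basis of eigenfunctions $e_n\in\mathcal S$, $n\ge1$. Here $e_n$ is a polynomial of degree $n+1$ with eigenvalue $-n(n+1)$ [14]. Put

$$\|f\|_l^2=\sum_n(n(n+1))^l|\langle f,e_n\rangle|^2,$$

so that $\|f\|_1^2=\int|f'|^2dx$. By Markov's inequality, the $C^j$ norms of $e_n$ grow polynomially in $n$. Hence the norms $\|\cdot\|_l$ define the $C^\infty$ topology on $\mathcal S$.

The operator $B=w\,d/dx$ is skew-symmetric and raises degrees by one, so it is tridiagonal in this basis. Since $\|Bf\|_0\le\frac12\|f\|_1$, it follows that $\|Bf\|_{l-1}\le C_l\|f\|_l$.

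Now $\langle Bu,u\rangle$ is purely imaginary. Thus a solution $u$ satisfies

$$\frac12\frac d{dt}\|u\|_0^2\le-\frac{\|u\|_1^2}{4A}.$$

For $l\ge1$, interpolation and Young's inequality give

$$\frac12\frac d{dt}\|u\|_l^2\le-\frac{\|u\|_{l+1}^2}{2A}+C|z|\,\|u\|_l\|u\|_{l+1}\le-\frac{\|u\|_{l+1}^2}{8A}+C|z|^{2l+2}\|u\|_0^2.$$

Since $\|u\|_{l+1}^2\ge2\|u\|_l^2$, these inequalities give uniqueness and (3.2). They also hold for the Galerkin approximations, which are holomorphic in the parameters. Existence and holomorphy follow by compactness and Vitali's theorem. For real parameters, Itô's formula identifies $u$ with the conditional expectation. ∎

The functions $1$ and $x$ are covered by $U_{0,t}1=1$ and $U_{0,t}x=x-z\int_0^tU_{r,t}w\,dr$. Hence every $M_\psi$ is holomorphic and of polynomial growth in a strip about the real axis. The same holds for $EM_\psi(m+Z)$ and its derivatives.

### 3.2. Bounds for the expected counts

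From now on $z$ is real.

**Lemma 3.2.** *We have $0<F_k(z)\le\sup_t1/a(t)$ and $\inf_{z\le0}F_k(z)>0$. Also $D(z)>0$, and $D(z)\to\infty$ as $z\to-\infty$.*

*Proof.* Let $u=U_{0,t}w^k\ge0$, so that $u_x(t,0)\ge0\ge u_x(t,1)$. For smooth $h$,

$$\frac d{dt}\int_0^1\frac{uh}w\,dx=a(t)\big[h(1)u_x(t,1)-h(0)u_x(t,0)\big]+\int_0^1u\,(ah''+zh')\,dx.$$

Taking $h=1$ gives $\int_0^\infty a\,u_x(t,0)\,dt\le1$, which proves the upper bound. Next take $h=e^{-\beta x}-e^{-\beta}$ with $\beta=\max(1,Az)$. Then $ah''+zh'\ge0$, so

$$h(0)\int_0^\infty a\,u_x(t,0)\,dt\ge\int_0^1hw^{k-1}dx.$$

This proves both lower bounds.

Now let $u=U^1_{0,t}x$. By (2.3), $D(z)\ge\int_0^Tu_x(t,0)\,dt>0$. Fix $\beta>0$ and put

$$\underline u=x+\frac tT\Big(\frac{1-e^{-\beta x}}{1-e^{-\beta}}-x\Big),\qquad0\le t\le T.$$

Then $\partial_t\underline u\le Cw$, $\underline u_x\ge c$ and $|\underline u_{xx}|\le C$. Hence $\partial_t\underline u\le L_t\underline u$ when $-z$ is large. In that case $u\ge\underline u$ by Itô's formula, and so $D(z)\ge\beta T/2$. Since $\beta$ is arbitrary, the last assertion follows. ∎

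**Lemma 3.3.** *For $z\ge1$ and $0\le x\le1/2$,*

$$0\le U_{0,t}w^k(x)\le2x\sqrt z\,e^{-(z-6A\sqrt z)t}.\tag{3.3}$$

*Proof.* It is enough to take $k=1$. Start the diffusion $X$ from $x$ at time $t$, and let $h_j(v)=E[X^j(1-X)]$ after it has run for a time $v\le t$. These moments satisfy $h'=\mathcal Qh$ (compare [7]), where

$$(\mathcal Qh)_j=aj(j-1)h_{j-1}-\big(aj(j+1)+zj\big)h_j+z(j+1)h_{j+1}.$$

Let $b_1=\sqrt z$, and $b_j=1/(j(j-1))$ for $j\ge2$. The ratio $(\mathcal Qb)_j/b_j$ equals

$$-z-2a+\sqrt z,\qquad-z-6a+4a\sqrt z,\qquad-z+\frac{2aj}{j-2}$$

for $j=1$, $j=2$ and $j\ge3$, respectively. Each of these is at most $-z+6A\sqrt z$. Also $h_j(0)\le2xb_j$, and $\mathcal Q$ applied to the sequence $(j)$ is at most $3zj$.

Therefore, for $\eta>0$,

$$2xb_je^{-(z-6A\sqrt z)v}+\eta je^{3zv}$$

is a supersolution. It exceeds $h_j\le1$ for $j>1/\eta$. The off-diagonal entries of $\mathcal Q$ are nonnegative, so it dominates the finitely many remaining $h_j$ as well. Let $\eta\to0$. ∎

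## 4. Path expansions for deleterious mutations

This section represents $(U_{0,t}w^k)'(0)$, for large $z$, as a Laplace transform with an exponentially small relative error. Fix a history, and put $\tau(t)=\int_0^ta$ and $\varepsilon=\min(t_*/2,1/(128A))$. We write $f_1\approx f_2$ if $f_1-f_2=O(e^{-cz})$ as $z\to\infty$ for some $c>0$. We use the same notation for functions of $m$.

### 4.1. Weighted paths

In terms of the odds $y=x/(1-x)$, selection acts diagonally:

$$L_ty^i=-zi\,y^i+a(t)\sum_jd_{ij}y^j,\qquad d_{i,i-1}=i(i-1),\quad d_{ii}=2i^2,\quad d_{i,i+1}=i(i+1).\tag{4.1}$$

All other $d_{ij}$ are zero.

A *path* on $[r,t]$ occupies positive integer levels $k_0,\dots,k_n$, with steps at times $r<t_1<\dots<t_n<t$. A step may leave the level unchanged. If $k(v)$ is the level at time $v$, the *weight* and the *area* of the path are

$$\prod_{l=1}^na(t_l)\,d_{k_{l-1}k_l}\,dt_l\qquad\text{and}\qquad\int_r^t(k(v)-1)\,dv.\tag{4.2}$$

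Let $P_{ij}(r,t;ds)$ be the total weight of paths from $i$ to $j$ with area in $ds$. We regard $P_{ij}(r,t)$ as a measure on $[0,\varepsilon]$. The atom of $P_{11}(0,t)$ at zero is $e^{2\tau(t)}$, while $P_{12}(0,t)$ has none.

Decomposition at the last step gives, for smooth $f$ that vanish on $[\varepsilon,\infty)$,

$$\frac d{dt}\int f\,dP_{ij}(0,t)=(j-1)\int f'\,dP_{ij}(0,t)+a(t)\sum_ld_{lj}\int f\,dP_{il}(0,t).\tag{4.3}$$

The next lemma shows that these measures are finite.

**Lemma 4.1.** *For $0<\rho\le1/2$,*

$$\sum_j\rho^jP_{ij}(r,t;[0,\varepsilon])\le e^{4A(t-r)}(\rho+1/16)^i.\tag{4.4}$$

*Let $\tilde P$ belong to a second history $\tilde a\le A$, and let $\|\cdot\|$ denote total variation. For $j=1,2$, $\eta\le\varepsilon$ and $t$ in a bounded interval,*

$$P_{1j}(0,t;(0,\eta])\le C\eta,\qquad\|P_{1j}(0,t)-\tilde P_{1j}(0,t)\|\le C\int_0^t|a-\tilde a|.\tag{4.5}$$

*Proof.* Put $R(s)=(\rho+1/16-8As)_+$ and $\Phi(i,s)=R(s)^i$. For $i\ge2$ we have $\sum_jd_{ij}R^j\le8i(i-1)R^{i-1}$, while $\sum_jd_{1j}R^j\le4R$. Hence

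$$(i-1)\,\partial_s\Phi(i,s)+a\sum_jd_{ij}\Phi(j,s)\le4A\,\Phi(i,s).$$

Let $\Psi(v,i,s)=e^{4A(t-v)}\Phi(i,s)$ and $s_v=s+(i-1)(v-r)$. Integrating along $s_v$ gives

$$\Psi(r,i,s)\ge\Phi(i,s_t)+\int_r^ta(v)\sum_jd_{ij}\Psi(v,j,s_v)\,dv.$$

By iteration, $\Psi(r,i,0)\ge\sum_j\int\Phi(j,s)P_{ij}(r,t;ds)$. Since $R\ge\rho$ on $[0,\varepsilon]$, this proves (4.4).

A path from level 1 with area in $(0,\eta]$ has a first step to level 2. Within time $\eta$ of that step, it must either end or step again. By (4.4), the continuations have bounded total weight. This gives the first bound in (4.5).

Telescoping the products in (4.2) gives

$$P_{1j}(0,t)-\tilde P_{1j}(0,t)=\int_0^t(a-\tilde a)(v)\sum_{i,l}d_{il}\,P_{1i}(0,v)*\tilde P_{lj}(v,t)\,dv.$$

By (4.4) with $\rho=1/16$, we have $\|\tilde P_{lj}\|\le C8^{-l}$, and so $\sum_ld_{il}\|\tilde P_{lj}\|\le C4^{-i}$. The second bound now follows from (4.4) with $\rho=1/4$. ∎

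### 4.2. Approximation of the diffusion

Write

$$w^k=\frac{y^k}{(1+y)^{2k}}=\sum_{i\ge k}\varphi_{ki}y^i.$$

Here $\varphi_{kk}=1$, $\varphi_{k,k+1}=-2k$, and $|\varphi_{ki}|$ grows polynomially in $i$. Put $P_j^k(t)=\sum_i\varphi_{ki}P_{ij}(0,t)$. By (4.4), $\|P^k_j(t)\|\le C2^j$ for bounded $t$.

**Lemma 4.2.** *Uniformly for $t$ in a bounded interval,*

$$e^{zt}(U_{0,t}w^k)'(0)\approx\int_{[0,\varepsilon]}e^{-zs}P_1^k(t;ds).\tag{4.6}$$

*Proof.* Let $\chi$ be smooth, with $\chi=1$ on $[0,\varepsilon/2]$ and $\chi=0$ on $[\varepsilon,\infty)$. For $0\le x\le1/4$, so that $y\le1/3$, define

$$V(t,x)=e^{-zt}\sum_jy^j\int\chi(s)e^{-zs}P_j^k(t;ds).$$

Then $V(0,x)=w^k$. By (4.1) and (4.3),

$$(\partial_t-L_t)V=e^{-zt}\sum_j(j-1)y^j\int\chi'(s)e^{-zs}P_j^k(t;ds)=O\big(y\,e^{-zt-\varepsilon z/2}\big).$$

The difference $U_{0,t}w^k-V$ vanishes for $t=0$ and for $x=0$. At $x=1/4$ it is $O(e^{-zt+C\sqrt z})$ by Lemma 3.3.

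To bound this difference, put $\beta=z/(2A)$ and $b(x)=y(z+e^{\beta x})$. We have $(L_t+z)y=2ay(1+y)$ and

$$(L_t+z)(ye^{\beta x})=ye^{\beta x}\big[2a(1+y)+2a\beta+w\beta(a\beta-z)\big].$$

On $[0,1/4]$, the last two terms in brackets add to at most $z(1-3\beta x/8)$. Since $e^v(1-3v/8)$ is bounded above, it follows that $(L_t+z)b\le Kb$ with $K$ independent of $z$. Thus

$$\Psi=e^{-\varepsilon z/3}e^{(K+1-z)t}b(x)$$

satisfies $(\partial_t-L_t)\Psi\ge\Psi$.

For large $z$, $\Psi$ exceeds $|(\partial_t-L_t)V|$. It also exceeds $|U_{0,t}w^k-V|$ at $x=1/4$, because $\beta/4>\varepsilon z/3$. Itô's formula for the diffusion stopped at $0$ and $1/4$ now gives $|U_{0,t}w^k-V|\le\Psi$. Divide by $x$ and let $x\to0$. Removing $\chi$ costs only $O(e^{-\varepsilon z/2})$. ∎

The next lemma shows that the history beyond $t_*$ affects the four statistics through a common factor. Put $\nu_k=P_1^k(t_*)$.

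**Lemma 4.3.** *For $t\ge t_*$, as measures on $[0,\varepsilon]$,*

$$P_1^k(t)*P_{11}(0,t_*)=\nu_k*P_{11}(0,t).\tag{4.7}$$

*Proof.* Take a path from $i$ to 1 on $[0,t]$ and a path from 1 to 1 on $[0,t_*]$, with total area at most $\varepsilon<t_*$. They must meet before time $t_*$, since otherwise at each time one of them would be at level 2 or higher.

Exchange the two paths after their first meeting. This preserves the product of the weights and the total area. It is a bijection onto the pairs that consist of a path from $i$ to 1 on $[0,t_*]$ and a path from 1 to 1 on $[0,t]$, with the same bound on the area. Multiply by $\varphi_{ki}$ and sum over $i$. ∎

### 4.3. Analytic densities and asymptotic series

**Lemma 4.4.** *For small $\eta>0$, there are functions $f_k$, analytic on $[0,\eta]$, such that*

$$F_k(z)\approx\int_0^\eta e^{-zs}f_k(s)\,ds.\tag{4.8}$$

*On $[0,\eta]$, the measure $\nu_k$ has an analytic density, apart from an atom at zero if $k=1$.*

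*Proof.* By Lemmas 3.3 and 4.2, (4.8) holds with $f_k(s)\,ds$ equal to the measure $\int\delta_t*P_1^k(t)\,dt$, where $\delta_t$ is a unit mass at $t$.

A path with holding times $h_0,\dots,h_n$ contributes to this measure at $s=\sum k_lh_l$. Substitute $h_l=s\xi_l/k_l$, with $\xi$ in the standard simplex. For given levels, the contribution to the density is a positive constant times

$$\varphi_{k,k_0}\,s^n\int\prod_la(s\vartheta_l)\,d\xi,\qquad0\le\vartheta_l(\xi)\le1.$$

This is holomorphic in a fixed disc about $s=0$, in which $|a|\le2A$.

For $\nu_k$, consider paths with $n$ steps and with $p\ge1$ holding times above level 1. Write these holding times as $s\xi_l/(k_l-1)$, and let their sum be $s\vartheta$, so that $0\le\vartheta\le1$. Write the holding times at level 1 as $(t_*-s\vartheta)\zeta_l$. Here $\xi$ and $\zeta$ range over standard simplices. The contribution to the density is a positive constant times

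$$\varphi_{k,k_0}\,s^{p-1}\iint(t_*-s\vartheta)^{n-p}\prod_la(t_l)\,d\xi\,d\zeta.$$

Each $t_l$ is affine in $s$ and lies within $|s|$ of $[0,t_*]$. Hence this contribution is also holomorphic in a fixed disc, with $|a(t_l)|\le2A$. Moreover, $|t_*-s\vartheta|\le2(t_*-s_0\vartheta)$ if $|s|\le s_0\le t_*/3$.

In both cases, for $|s|\le s_0$ with $s_0$ small, the series of contributions is dominated by the same series at $s_0$, with $a$ replaced by $4A$ and $\varphi_{ki}$ by $|\varphi_{ki}|$. By (4.4) for the constant $4A$, the dominating series is integrable in $s_0$ near zero. It is therefore finite for some small $s_0>0$. Hence the original series converges uniformly in $|s|\le s_0$. ∎

Suppose now that $a(t)=1+\alpha_1t+\alpha_2t^2+\cdots$ near zero. Let $H_k=\sum_{j\le k}1/j$. Let $X_k$ be the maximum of $k$ independent standard exponential variables, and put

$$J_{k,p}=k\,p!-EX_k^p.$$

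**Lemma 4.5.** *As $z\to\infty$, there is an asymptotic series*

$$F_k(z)\sim\frac{(k-1)!}{z^k}\Big(1+\sum_{p\ge1}\frac{b_{k,p}}{z^p}\Big),\qquad b_{k,1}=k-k^2+\alpha_1(k-H_k),\tag{4.9}$$

*in which $b_{k,p}-J_{k,p}\alpha_p$ depends only on $\alpha_1,\dots,\alpha_{p-1}$. Also, for a real constant $C_0$ that does not depend on $k$,*

$$\int_{[0,\eta]}e^{-zs}\nu_k(ds)=\frac{e^{2\tau(t_*)}k!}{z^{k-1}}\Big(1+\frac{k-k^2+\alpha_1k+C_0}z+O(z^{-2})\Big).\tag{4.10}$$

*Proof.* By the uniform convergence in Lemma 4.4 and Watson's lemma, we may expand path by path.

In $F_k$, a path with $n$ steps contributes at order $z^{-n-1}$, and $\alpha_p$ first enters its contribution $p$ orders later. The unique shortest path is the direct descent from $k$ to 1. Its formal series is

$$(k-1)!\,z^{-k}\,E\prod_{l=1}^{k-1}a(T_l/z),$$

where $T_1<\dots<T_k$ are the order statistics of $k$ standard exponential variables. Thus the coefficient of $\alpha_p$ in $b_{k,p}$ is $\sum_{l<k}ET_l^p=J_{k,p}$. In particular $J_{k,1}=k-H_k$.

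Two other kinds of path contribute to $b_{k,1}$. One extra step from $j$ to $j$ gives $2j$, for $1\le j\le k$. The direct descent from $k+1$ gives $-2k^2$. This proves (4.9).

In (4.10), the power of $1/z$ is the number of holding times above level 1. The steps from 1 to 1 sum to the factor $\exp(2\int a)$, with the integral taken over the time spent at level 1. The direct descent gives the leading term. Its step times, multiplied by $z$, are now the order statistics of $k-1$ exponential variables. The relative corrections of order $1/z$ have the following coefficients:

- $\alpha_1(k-1)-2H_{k-1}$, from the direct descent;
- $\sum_{j=2}^k2j^2/(j-1)=k^2+3k-4+2H_{k-1}$, from one extra step from $j$ to $j$ with $j\ge2$;
- $-2k(k+1)$, from the direct descent from $k+1$;
- $4\int_0^{t_*}a^2$, from one later excursion $1\to2\to1$.

Their sum has the form stated in (4.10). ∎

## 5. Uniqueness of the population history

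Since $\theta_r$ and $m$ are not observed, the data give the vector $(G_k(m))$ only up to a factor, and only as a point on a curve with unknown parametrization. The following theorem shows that this is enough. A tilde refers to a second model.

**Theorem 5.1.** *Let $a(0)=\tilde a(0)$. Suppose that for all large $m$ there are $\kappa(m)>0$ and $\sigma(m)$, with $\sigma(m)\to\infty$, such that*

$$G_k(m)=\kappa(m)\,\tilde G_k(\sigma(m)),\qquad1\le k\le4.\tag{5.1}$$

*Then $a=\tilde a$ almost everywhere and $\mu=\tilde\mu$.*

By a change of time unit we may assume $a(0)=1$. We choose the same $A,t_*,\varepsilon,\eta$ for both models.

We first note how error terms behave when they are averaged over $Z$. Suppose that $|r(z)|\le Ce^{C|z|}$ and that $r(z)=O(e^{-cz})$ as $z\to\infty$. Then $|r(z)|\le C(e^{-cz}+e^{-c'z})$ on $\mathbb R$ for some $c'\ge c$. Hence $Er(m+Z)=O(e^{-cm})$ by (2.4). In particular, (4.8) gives

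$$G_k(m)\approx\int_0^\eta e^{-ms}g(s)f_k(s)\,ds.\tag{5.2}$$

This relation may be differentiated. Indeed, the error is exponentially small and its second derivative has polynomial growth, so its first derivative is exponentially small by Taylor's formula.

Write $g(s)=\sum g_ps^p$, where $g_0=1$ and $g_1=0$. By (4.9) and (5.2),

$$G_k(m)\sim\frac{(k-1)!}{m^k}\Big(1+\sum_{p\ge1}\frac{B_{k,p}}{m^p}\Big),\qquad-\frac{mG_k'(m)}{G_k(m)}=k+\frac{b_{k,1}}m+O(m^{-2}).\tag{5.3}$$

Here $B_{k,1}=b_{k,1}$. With $(k)_p=k(k+1)\cdots(k+p-1)$, the difference

$$B_{k,p}-J_{k,p}\alpha_p-(k)_p\,g_p$$

depends only on the $\alpha_j$ and $g_j$ with $j<p$.

The ratio of the cases $k=2$ and $k=1$ of (5.1) shows that $\sigma(m)/m\to1$. The mean value theorem then gives

$$\log G_k(m)-\log\tilde G_k(m)=\log\kappa(m)-\big(k+O(1/m)\big)\log\frac{\sigma(m)}m.\tag{5.4}$$

### 5.1. The recent history

We show by induction that $\alpha_p=\tilde\alpha_p$ and $g_p=\tilde g_p$. Suppose that this holds below $p$. Then the left side of (5.4) is $e_km^{-p}+O(m^{-p-1})$, where

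$$e_k=J_{k,p}(\alpha_p-\tilde\alpha_p)+(k)_p(g_p-\tilde g_p).$$

Let $\Delta$ be the forward difference in $k$. Applying $\Delta$ to (5.4) gives $\log(\sigma/m)=O(m^{-p})$. Applying $\Delta^2$ then gives $\Delta^2e_k=0$ for $k=1,2$.

Since $P(X_k\le t)=(1-e^{-t})^k$, we have

$$\Delta^2J_{k,p}=p\int_0^\infty t^{p-1}(1-e^{-t})^ke^{-2t}\,dt,\qquad\Delta^2(k)_p=p(p-1)\frac{\Gamma(k+p)}{\Gamma(k+2)}.$$

The first expression is positive. This settles $p=1$, since $g_1=\tilde g_1=0$.

For $p\ge2$, the ratio of the values at $k=2$ and $k=1$ is less than 1 for the first expression. It equals $(p+1)/3\ge1$ for the second. The two linear equations are therefore independent, which completes the induction.

By analyticity, $g=\tilde g$, so that $\mu=\tilde\mu$, and $a=\tilde a$ on $[0,t_*]$.

### 5.2. The remote history

Let $t_0\ge t_*$ be the supremum of the times $t$ such that $a=\tilde a$ almost everywhere on $[0,t]$. We assume that $t_0<\infty$ and derive a contradiction. We use the following result ([21], Lemma A.2.1; see also [9]).

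**Lemma 5.1.** *If $f\in L^1[0,b]$ and $\int_0^be^{-ms}f(s)\,ds=O(e^{-bm})$ as $m\to\infty$, then $f=0$ almost everywhere.*

**Step 1. Factorization.** Define a signed measure on $[0,\eta]$ by

$$Q_0=\int_0^\eta\delta_r*(P_{11}-\tilde P_{11})(0,t_0+r)\,dr.$$

The measure $P_{11}(0,t_*)$ has an atom of size at least 1 at zero, and mass $O(\eta)$ on $(0,\eta]$. For small $\eta$ it therefore has a convolution inverse on $[0,\eta]$, given by a Neumann series. Let $Q=P_{11}(0,t_*)^{-1}*Q_0$ on $[0,\eta]$.

The integrands in (2.2) for $F_k$ and $\tilde F_k$ agree exactly for $t\le t_0$. We use Lemmas 4.2 and 4.3 for $t_0\le t\le t_0+\eta$, and Lemma 3.3 for larger $t$. Since $\nu_k$ and $P_{11}(0,t_*)$ are the same in both models, we obtain

$$e^{t_0z}(F_k-\tilde F_k)(z)\approx\int_{[0,\eta]}e^{-zs}\nu_k(ds)\int e^{-zr}Q(dr).$$

Multiply by $e^{-t_0z}$ and average over $z=m+Z$. This gives

$$e^{t_0m}(G_k-\tilde G_k)(m)\approx\int e^{-mr}V_k(m,t_0+r)\,Q(dr),\tag{5.5}$$

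where

$$V_k(m,t)=\int_{[0,\eta]}e^{-ms}g(t+s)\,\nu_k(ds).$$

**Step 2. Elimination of $\kappa$ and $\sigma$.** By (5.5), $G_k-\tilde G_k=O(e^{-t_0m})$. By (5.4) for $k=1,2$, both $\kappa-1$ and $\sigma-m$ are then $O(m^Ce^{-t_0m})$. Taylor's formula in (5.1) gives

$$G_k-\tilde G_k=(\kappa-1)\tilde G_k+(\sigma-m)\tilde G_k'+O(m^Ce^{-2t_0m}),$$

with all functions evaluated at $m$.

For $k=1,2$, define the $3\times3$ determinant

$$W_k(m,t)=\det\big(V_j(m,t),\ \tilde G_j(m),\ \tilde G_j'(m)\big)_{j=k,k+1,k+2}.$$

The terms in $\kappa-1$ and $\sigma-m$ are multiples of the last two columns. Since $t_0>0$, (5.5) implies

$$\int e^{-mr}W_k(m,t_0+r)\,Q(dr)\approx0.\tag{5.6}$$

**Step 3. The determinant.** Put $\beta(t)=g'(t)/g(t)$. Since $g$ is convex and $g'(0)=0$, we have $\beta(t)\ge0$ for $t\ge0$. The factor $g(t+s)$ in $V_j$ multiplies (4.10) by $g(t)(1+(j-1)\beta/m+O(m^{-2}))$. Hence, by (4.9) and (5.3),

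$$\frac{V_j(m,t)}{m\,g(t)e^{2\tau(t_*)}\tilde G_j(m)}=j+\frac{j(\alpha_1H_j+\beta j+C_0-\beta)}m+O(m^{-2}).$$

The leading term $j$ is the same as that of $-m\tilde G_j'/\tilde G_j$. This is the degeneracy mentioned in Section 1.

Subtract the one column from the other. Apart from terms affine in $j$, which do not affect the leading order of the determinant, the difference is

$$\frac{(1+\beta)j^2+\alpha_1(j+1)H_j}m+O(m^{-2}).$$

For any sequence $x_j$, we have $\det(x_j,1,j)_{j=k,k+1,k+2}=\Delta^2x_k$. Also $\Delta^2[(k+1)H_k]=1/(k+2)$. Therefore

$$W_k(m,t)=-C_k\,g(t)\Big(2+2\beta(t)+\frac{\alpha_1}{k+2}\Big)m^{-3k-4}+O(m^{-3k-5}),\tag{5.7}$$

with $C_k>0$.

If the bracket vanished for both $k=1$ and $k=2$, then $\alpha_1=0$ and $\beta(t)=-1$, which is impossible. Fix $k$ such that the bracket is nonzero for $t$ near $t_0$, and put $p=3k+4$.

**Step 4. A Volterra equation for $Q$.** By Lemma 4.4 and (5.2), and uniformly for bounded $t$,

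$$W_k(m,t)\approx\int_0^\eta e^{-ms}K(s,t)\,ds.$$

The kernel $K$ is a finite sum of convolutions of the smooth densities involved, with at most one factor containing an atom at zero. It is thus smooth in $(s,t)$. By (5.7), $\partial_s^jK(0,t)=0$ for $j<p-1$, while $\partial_s^{p-1}K(0,t)\ne0$ near $t_0$.

Lemma 5.1 and (5.6) show that, for some $\eta'>0$,

$$\int_{[0,s]}K(s-r,t_0+r)\,Q(dr)=0\qquad\text{for }s<\eta'.$$

This also holds for negative $s$. Differentiating $p$ times in the sense of distributions gives

$$\partial_s^{p-1}K(0,t_0+s)\,Q(ds)=-\Big(\int_{[0,s]}\partial_s^pK(s-r,t_0+r)\,Q(dr)\Big)ds.$$

After decreasing $\eta'$, Gronwall's inequality gives $Q=0$ on $[0,\eta')$. Hence $Q_0=0$ on $[0,\eta')$.

**Step 5. Recovery of the history.** Put $S(t)=P_{11}(0,t)+P_{12}(0,t)$, and let $f$ be smooth and vanish on $[\eta',\infty)$. Since $d_{11}=d_{21}=2$, (4.3) gives, with $t=t_0+r$,

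$$\frac d{dr}\int f(r+s)P_{11}(0,t;ds)=\int f'(r+s)P_{11}(0,t;ds)+2a(t)\int f(r+s)S(t;ds).$$

Subtract the same identity for $\tilde a$ and integrate over $0\le r\le\eta'$. The boundary terms vanish, and so does $\int f'\,dQ_0$. Thus

$$\int_0^{\eta'}\delta_r*(aS-\tilde a\tilde S)(t_0+r)\,dr=0\qquad\text{on }[0,\eta').$$

Now write

$$aS-\tilde a\tilde S=(a-\tilde a)e^{2\tau}\delta_0+(a-\tilde a)(S-e^{2\tau}\delta_0)+\tilde a(S-\tilde S),$$

and let $I=\int_{t_0}^{t_0+\eta'}|a-\tilde a|$. On $[0,\eta')$, the first term contributes a measure of total variation at least $I$. By (4.5), each of the other two contributes at most $C\eta'I$.

Hence $I=0$ for small $\eta'$. This contradicts the definition of $t_0$, and Theorem 5.1 is proved. ∎

## 6. Identifiability from the law of the data

If the counts $Y_i$ are conditionally independent Poisson variables with random means $\Lambda_i$, then

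$$E\prod_i(1-s_i)^{Y_i}=E\exp\Big(-\sum_is_i\Lambda_i\Big),\qquad0\le s_i\le1.$$

Thus the law of the data determines the joint law of the means (2.5). It therefore determines the law of any vector of ratios of their linear combinations.

### 6.1. Proof of Theorem 2.1

The curve $\Gamma(m)=(G_k(m)/G_1(m))_{k=2,3,4}$, evaluated at the random locus mean, has the same law in both models. Hence, for $m\ge m_0$, the point $\Gamma(m)$ lies in the closure of $\tilde\Gamma(\mathbb R)$.

By Lemma 3.2, the continuous positive function $\tilde G_2/\tilde G_1$ is bounded away from zero on each left half-line. By (5.3), both it and $G_2/G_1$ tend to zero at $+\infty$. For large $m$, the point $\Gamma(m)$ is therefore attained by $\tilde\Gamma$ at some $\sigma(m)$, and $\sigma(m)\to\infty$. This is (5.1), and Theorem 5.1 applies. ∎

### 6.2. Proof of Theorem 2.2

We need to continue a curve analytically without knowing its parametrization.

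**Lemma 6.1.** *Let $\Gamma,\tilde\Gamma:\mathbb R\to(0,\infty)^d$ be real analytic, and let $\ell$ be continuous on $(0,\infty)^d$. Suppose that $\ell(\Gamma(m))$ and $\ell(\tilde\Gamma(m))$ tend to $\pm\infty$ as $m\to\pm\infty$. If $\Gamma(m)\in\tilde\Gamma(\mathbb R)$ on a set with a finite accumulation point, then $\Gamma(\mathbb R)=\tilde\Gamma(\mathbb R)$.*

*Proof.* Call a real analytic curve germ *primitive* if its complexification is injective. A *branch* is a primitive germ up to invertible real analytic reparametrization. We use two standard consequences of the normalization of complex curve germs [6]:

(i) every nonconstant real analytic curve germ has the form $\Lambda\circ q$, with $\Lambda$ primitive and $q$ real analytic;

(ii) two primitive germs with the same center define the same branch if their images share other points arbitrarily near the center.

The real statements follow from the complex ones by choosing a coordinate on the normalization in which the induced involution is complex conjugation.

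For each primitive $\Lambda$, the map that sends a small real $s$ to the branch of $\Lambda$ at $s$ is a chart on the set of branches. By (ii), these charts make that set a Hausdorff one-dimensional manifold. By (i), $\Gamma$ and $\tilde\Gamma$ have continuous lifts to it.

By hypothesis, $\Gamma(m_j)=\tilde\Gamma(\tilde m_j)$ for a convergent sequence of distinct $m_j$. The condition on $\ell$ makes $\tilde m_j$ bounded, so we may assume that it converges. By (ii), the two lifts have a point in common.

Cover the images of the lifts by countably many chart intervals that meet them. Their union is a connected, second countable one-dimensional manifold. The function $\ell$ is unbounded on it, so it is a line and not a circle.

Each lift leaves every compact subset of this line as $m\to\pm\infty$. Its two tails are eventually disjoint, since $\ell$ has opposite signs on them. They therefore tend to opposite ends. Thus both lifts cover the whole line. ∎

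Write $G_{i,k}$ for the function $G_k$ of species $i$, and put $\bar D(m)=ED(m+Z)$. Let $\Gamma(m)$ consist of the ratios $G_{i,k}/G_{1,1}$ and $\bar D/G_{1,1}$. This curve is analytic by Lemma 3.1. Define

$$\ell=\exp(G_{1,1}/G_{1,2})-\bar D/G_{1,1}.$$

As $m\to+\infty$, the first term grows exponentially by (5.3), and the second grows at most polynomially. As $m\to-\infty$, Lemma 3.2 and Fatou's lemma show that the first term is bounded and that $\bar D/G_{1,1}\to\infty$. The same holds in the competing model.

In particular, $\tilde\Gamma(\mathbb R)$ is closed in the open orthant. It therefore contains $\Gamma(m)$ for every $m$ in the support. By Lemma 6.1, $\Gamma(m)=\tilde\Gamma(\sigma(m))$ for every real $m$ and some $\sigma(m)$. The behavior of $\ell$ forces $\sigma(m)\to\infty$ as $m\to\infty$.

Theorem 5.1 for the first species gives $a_1=\tilde a_1$ and $\mu=\tilde\mu$, and its proof gives $\sigma(m)/m\to1$. By (5.3) and scaling, $G_{2,2}/G_{2,1}\sim a_2(0)/m$. Hence $a_2(0)=\tilde a_2(0)$, and Theorem 5.1 gives $a_2=\tilde a_2$.

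Finally, the silent sites determine $D(0)/F_1(0)$, where $F_1$ belongs to the first species and is now known. By (2.3),

$$D(0)=2T+2\int_T^\infty\exp\Big(-2\int_T^ta_1\Big)dt.$$

The derivative of the right side in $T$ is $4a_1(T)\int_T^\infty\exp(-2\int_T^ta_1)\,dt>0$ almost everywhere. Hence $T=\tilde T$. ∎

### 6.3. Proof of Theorem 2.3

By Theorem 2.2, the curve $\Gamma$ is known together with its parametrization. The data also determine the law of

$$\big(\theta_s,\ \theta_rG_{1,1}(m),\ \Gamma(m)\big).$$

Call $m$ *ambiguous* if $\Gamma(m')=\Gamma(m)$ for some $m'\ne m$. The ambiguous points form a $\sigma$-compact set. Away from this set, $(\theta_s,\theta_r,m)$ is a Borel function of the displayed vector. Hence $\Pi$ is determined off the ambiguous set, and is determined completely if that set has probability zero.

Put $R=G_{1,2}/G_{1,1}$. By (5.3), $R$ is eventually strictly decreasing to zero. It is bounded away from zero on left half-lines. Thus no sufficiently large $m$ is ambiguous. A normal law is determined by its restriction to a half-line, and part (b) follows.

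For part (a), we first prove the following claim.

*For fixed $m\ne m'$, the equality $\Gamma(m)=\Gamma(m')$ holds for at most countably many $\lambda$.*

The first species does not depend on $\lambda$. The ratio $G_{2,1}(m)/G_{2,1}(m')$ is analytic in $\lambda$ by Lemma 3.1. It is therefore enough to show that this ratio is not constant.

Let $a=a_2^\lambda$ with $\lambda\ge1$, and write $F^r[\varphi]=\int_r^\infty(U_{r,t}\varphi)'(0)\,dt$. With $w_1=w(1-2x)$ and $w_2=w(1-6w)$, we have

$$L_tw=-2aw-zw_1,\qquad L_tw_1=-6aw_1-zw_2.$$

Duhamel's formula gives

$$F^r[w]=\int_r^\infty e^{-2(\tau(v)-\tau(r))}\big(1-zF^v[w_1]\big)\,dv,$$

$$F^r[w_1]=\int_r^\infty e^{-6(\tau(v)-\tau(r))}\big(1-zF^v[w_2]\big)\,dv.$$

Since $|w_i|\le w$, Lemma 3.2 gives $|F^v[w_i]|\le F^v[w]\le C$ uniformly in $\lambda$. For $r\le T/2$, the range $v\ge r+T/4$ contributes only $O((1+|z|)e^{-c\lambda})$ to either integral.

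The first identity gives $F^r[w]=O((1+|z|)/\lambda)$ for $r\le T/2$. For $r\le T/4$, the second then gives

$$F^r[w_1]=\int_r^\infty e^{-6(\tau(v)-\tau(r))}dv+O\big((1+|z|)^2\lambda^{-2}\big).$$

Substitute this in the first identity at $r=0$ and average over $Z$. The result is

$$G_{2,1}(m)=I_0-mI_1+O(\lambda^{-3}),$$

where $I_0$ and $I_1$ are positive, do not depend on $m$, and have exact orders $\lambda^{-1}$ and $\lambda^{-2}$. Hence

$$\frac{G_{2,1}(m)}{G_{2,1}(m')}=1-(m-m')\frac{I_1}{I_0}+O(\lambda^{-2}).$$

This tends to 1 but differs from 1 for large $\lambda$, which proves the claim.

The function $R$ is analytic, nonconstant and independent of $\lambda$. Cut the line at its critical points. The set

$$\{(m,m'):m\ne m',\ R(m)=R(m')\}$$

is then a countable union of points and of analytic arcs parametrized by the common value of $R$.

Apply the claim to these points, to one point on each arc, and to the countably many pairs in this set for which $m$ is an atom of its law. This excludes countably many $\lambda$.

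For any other $\lambda$, no atom is ambiguous. Moreover, $\Gamma(m)-\Gamma(m')$ is analytic and not identically zero along each arc, so only countably many $m$ are ambiguous. The ambiguous set thus has probability zero. ∎

### 6.4. Proofs of Corollary 2.2 and Theorem 2.4

The set $\Omega_A$ is compact and metrizable, by the theorems of Banach–Alaoglu, Montel and Prohorov.

Suppose that histories converge weak-$*$ and that $z$ converges. By Lemma 3.1, the corresponding solutions are bounded in every $C^j$ and equicontinuous in $t$, with uniform exponential decay for initial values in $\mathcal S$. Every subsequential limit solves the limiting equation. By uniqueness, $M_\psi$ is jointly continuous in $(a_1,a_2,T,z)$.

Its polynomial growth is uniform on $\Omega_A$. Hence the means (2.5), and then the law of the data, depend continuously on the parameter.

The counts take values in a countable set. Thus this continuity holds in total variation, and the empirical law converges almost surely in total variation to the true law. Every limit point of the estimators therefore has the true law, and so is the true parameter. This proves Corollary 2.2. ∎

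If $m$ takes finitely many values, the law of the data depends on $a_1$ only through finitely many numbers $M_\psi(0)$ and $EM_\psi(m+Z)$. Let $d$ be their number. Add to $a_1$ a step function with $d+1$ fixed intervals in $[T/2,T]$, whose vector of heights ranges over a small sphere.

The $d$ numbers depend continuously on the heights. By the Borsuk–Ulam theorem, used for a similar purpose in [3], they agree at two antipodal points. This proves Theorem 2.4. ∎
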